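# The explosion threshold of a reactive jet beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon, Moroz and Nazarov proved that the explosion threshold in the Gelfand problem for a turbulent jet with flow rate $\alpha$ satisfies $\lambda^*\sim 2K\alpha/\log\alpha$. We determine the size of the correction for every admissible nonlinearity. For a large class of nonlinearities we identify the exact second term and the limiting profile of the extremal solution. For exponential and power nonlinearities with the standard jet profiles, this gives the expansion of $\lambda^*$ to all orders in $1/\log\alpha$. We also extend the threshold law to non-symmetric flows with a hyperbolic stagnation point, in arbitrary smooth bounded domains and all dimensions.

## 1. Introduction

Let $B\subset\mathbb R^2$ be the unit disk and $r=|x|$. The autoignition model of Gordon, Hegde and Hicks [GHH] is
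$$
-\Delta u-\alpha r\varphi(r)\,\partial_r u=\lambda\psi(r)f(u),\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B. \tag{1.1}
$$
We keep the assumptions of [GMN]:

* $f:[0,\infty)\to(0,\infty)$ is $C^1$, convex and nondecreasing, and $K:=\int_0^\infty ds/f(s)<\infty$.
* $\varphi,\psi\ge0$ are nonincreasing and Lipschitz on $[0,1]$, with $\varphi(0)=\psi(0)=1$ and $\varphi>0$ on $[0,1)$.
* $M(r):=\max_{[0,r]}\psi/\varphi$ is integrable on $(0,1)$.

By [GMN, Proposition 1.1], there is $\lambda^*=\lambda^*(\alpha)\in(0,\infty)$ such that (1.1) is solvable for $0<\lambda\le\lambda^*$ and not for $\lambda>\lambda^*$. The extremal solution $u^*$, at $\lambda=\lambda^*$, is classical, radial, decreasing and semistable (see (4.1)).

Put
$$
G(t)=\int_t^\infty\frac{ds}{f(s)},\qquad Q(t)=f'(t)G(t),
$$
$$
A(s)=\min\{t\ge0:f'(t)\ge s\},\qquad H(s)=G(A(s)).
$$
Since $K<\infty$, the derivative $f'$ is unbounded. Thus $A$ is finite, and $H$ is nonincreasing and tends to $0$. Throughout, $\alpha$ is large, and $c,C$ denote positive constants independent of $\alpha$.

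### Previously known results

The main theorem of Gordon, Moroz and Nazarov [GMN] is that $\lambda^*\sim2K\alpha/\log\alpha$. Their proof gives
$$
-\frac C{\log\alpha}\le K-\frac{\lambda^*\log\alpha}{2\alpha}\le\inf_{w>0}\Big\{G(w)+C\,\frac{1+f'(w)}{\log\alpha}\Big\}.
$$
For $f=e^u$ this is a relative error $O((\log\alpha)^{-1/2})$. To my knowledge these are the best previous estimates of $\lambda^*$.

Czemerinski, Mikheyenko, Tannas and Yao [CMTY] recently proved
$$
cA(c\log\alpha)\le u^*(0)\le CA(C\log\alpha), \tag{1.2}
$$
removing an extra hypothesis on $f$ that [GMN] needed for the upper bound.

For general drifts and domains, with $\psi\equiv1$, Aghajani and Tehrani [AT] showed that $\lambda^*$ times the maximum of the torsion function lies between $\sup_t t/f(t)$ and $K$. These bounds do not determine the leading constant.

### New results

The first theorem needs no additional hypothesis.

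**Theorem A.** *Fix $0<\delta<1$ and put $s_\pm=(1\pm\delta)K^{-1}\log\alpha$. For large $\alpha$,*
$$
H(s_+)-\frac{C_\delta}{\log\alpha}\le K-\frac{\lambda^*\log\alpha}{2\alpha}\le H(s_-)+\frac{C_\delta}{\log\alpha}, \tag{1.3}
$$
$$
u^*(0)\ge A(s_-),\qquad f(u^*(0))\le C_\delta f(A(s_+)). \tag{1.4}
$$

We have $sH(s)=Q(A(s))$ for $s>f'(0)$, and $Q(t)\le f'(t)H(f'(t))$. Hence the relative error in the law of [GMN] is $O(1/\log\alpha)$ **if and only if** $Q$ is bounded.

When $Q$ is unbounded, (1.3) can give the exact second term. For $f(u)=(e+u)\log^\beta(e+u)$ with $\beta>1$, we have $K=1/(\beta-1)$ and $H(s)\sim Ks^{-1+1/\beta}$. Therefore
$$
1-\frac{\lambda^*\log\alpha}{2K\alpha}\sim\big((\beta-1)\log\alpha\big)^{-1+1/\beta}.
$$
By convexity, (1.4) gives $u^*(0)\le A(s_+)+Cf(A(s_+))/s_+$, so it sharpens (1.2).

Now suppose that $Q(t)$ has a finite limit $q$ as $t\to\infty$. Necessarily $q\ge1$, because $(fG)'=Q-1$ and $fG>0$. For $e^u$ we have $Q\equiv1$, and for $(1+u)^p$ we have $Q\equiv p/(p-1)$. Other examples are $e^{u^2}$ and $e^{e^u}$. Consider the problem
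$$
g''+\Big(\frac1y+y\Big)g'=1+q\,\frac{g'^2}{g},\qquad g>0\ \text{ on }[0,\infty),\qquad g'(0)=0, \tag{1.5}
$$
which depends only on $q$. Define
$$
\gamma(g)=\lim_{y\to\infty}\big(g(y)-\log y\big),\qquad \kappa(r)=\int_0^r\Big(\frac{\psi(s)}{\varphi(s)}-1\Big)\frac{ds}s,
$$
$$
\omega(\alpha)=\inf_{1/2\le r<1}\Big\{\frac1{\alpha\varphi(r)^3}+\int_r^1M\Big\}.
$$
The limit $\gamma(g)$ exists in $(-\infty,\infty]$, as shown in Section 5. The assumptions imply that $\kappa$ is bounded and $\omega(\alpha)\to0$.

**Theorem B.** *Suppose $Q(t)\to q<\infty$. Exactly one solution $g_q$ of (1.5) minimizes $\gamma$, and $\gamma_q:=\gamma(g_q)$ is finite. As $\alpha\to\infty$,*
$$
\lambda^*(\alpha)=\frac{2K\alpha}{\log\alpha+2\kappa(1)+2\gamma_q+o(1)}, \tag{1.6}
$$
$$
\sup_{0\le r\le1}\Big|\frac{\alpha}{\lambda^*}G(u^*(r))-g_q(\sqrt\alpha\,r)-\kappa(r)\Big|\to0. \tag{1.7}
$$
*If $Q$ is constant, the $o(1)$ in (1.6) is $O(\alpha^{-1/3}\log\alpha+\omega(\alpha))$.*

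The standard jet profiles are $\varphi=e^{-4r^2}$ and $\varphi=(1-r^{3/2})^2$, with $\psi=\varphi^{3/2}$. For both, $\omega=O(\alpha^{-1/7})$. So for exponential and power nonlinearities, (1.6) gives **every term** of the expansion in powers of $1/\log\alpha$. For $f=e^u$, (1.7) gives
$$
u^*(0)=\log\log\alpha-\log\big(2g_1(0)\big)+o(1).
$$

Finally, we remove the symmetry. Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain containing $0$, and consider
$$
-\Delta u-\alpha\,b\cdot\nabla u=\lambda\psi(x)f(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.8}
$$
Here $f$ is as before, $\psi\ge0$ is Lipschitz with $\psi(0)=1$, and $b\in C^2(\mathbb R^n;\mathbb R^n)$ with $b(0)=0$. Let $\lambda^*$ be the supremum of the $\lambda$ for which (1.8) has a classical solution.

**Theorem C.** *Assume that $x\equiv0$ is the only solution of $\dot x=b(x)$ that stays in $\overline\Omega$ for all $t\in\mathbb R$. Assume that $J=Db(0)$ has no eigenvalue on the imaginary axis, and that $\Lambda:=\max\operatorname{Re}\operatorname{spec}J>0$. Let $d$ be the largest size of a Jordan block whose eigenvalue has real part $\Lambda$, and put*
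$$
t_\alpha=\frac{\log\alpha-2(d-1)\log\log\alpha}{2\Lambda}.
$$
*Then, for large $\alpha$,*
$$
H(C\log\alpha)-\frac C{\log\alpha}\le K-\frac{\lambda^*t_\alpha}{\alpha}\le H(c\log\alpha)+\frac C{\log\alpha}. \tag{1.9}
$$
*In particular, $\lambda^*\sim2K\Lambda\alpha/\log\alpha$ for every admissible $f$. If $Q$ is bounded, then*
$$
\lambda^*=\frac{2K\Lambda\alpha}{\log\alpha-2(d-1)\log\log\alpha+O(1)}.
$$

This covers anisotropic and swirling sources, and also saddles such as the incompressible flow $b=(x_1,-x_2)$.

**Ideas used from elsewhere.** The substitution $u\mapsto G(u)$ is central in [GMN] and [AT]. The exponent $q$ is familiar from work on general nonlinearities, for example [FI]. The time $t_\alpha$ is the exit time scale of a small-noise diffusion near an unstable equilibrium. Its leading term is due to Kifer [K], and the $\log\log$ term for a Jordan block is due to Bakhtin and Pajor-Gyulai [BP]. We need exponential moment bounds that are uniform in the starting point, and we prove them below.

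## 2. Two comparison inequalities

This section applies to (1.8), and to (1.1) with $\Omega=B$ and $b=\varphi(|x|)x$. Put
$$
L=\alpha^{-1}\Delta+b\cdot\nabla,\qquad\varepsilon=\lambda/\alpha,\qquad\varepsilon^*=\lambda^*/\alpha,\qquad F=K-G.
$$
The equation becomes $-Lu=\varepsilon\psi f(u)$.

We use the standard supersolution principle. If $0\le\bar u\in W^{2,\infty}(\Omega)$ and $-L\bar u\ge\varepsilon\psi f(\bar u)$ almost everywhere, then monotone iteration from $0$ gives a minimal classical solution $u_\varepsilon\le\bar u$. In particular $\varepsilon\le\varepsilon^*$.

Let $\tau$ solve $-L\tau=\psi$ with $\tau=0$ on $\partial\Omega$. It is a supersolution for small $\varepsilon$, so $\varepsilon^*>0$.

**Lemma 1.**

(i) *Every solution satisfies $F(u)\ge\varepsilon\tau$. Hence $\varepsilon^*\max\tau\le K$.*

(ii) *Let $\theta>0$, and suppose that $Z>0$ solves $-LZ=\theta\psi Z$ with $Z=1$ on $\partial\Omega$. Then*
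$$
\varepsilon^*\,\theta^{-1}\log\max Z\ \ge\ K-H(\theta/\varepsilon^*).
$$

For $\psi\equiv1$, part (i) is in [AT].

*Proof.* (i) Since $F$ is concave, $-LF(u)\ge\varepsilon\psi$. Apply the maximum principle.

(ii) The maximum principle gives $Z\ge1$. The function $\zeta=\theta^{-1}\log Z\ge0$ satisfies
$$
-L\zeta=\psi+\theta\alpha^{-1}|\nabla\zeta|^2.
$$
If the claim fails, then $\varepsilon^*\max\zeta=F(a)$ for some $a<A(\theta/\varepsilon^*)$, so $\varepsilon^*f'(a)<\theta$. By continuity there is $\varepsilon>\varepsilon^*$ for which $\bar u=F^{-1}(\varepsilon\zeta)$ is defined and bounded, with $\varepsilon f'(\bar u)\le\theta$. Then
$$
-L\bar u=\varepsilon f(\bar u)\Big[\psi+\alpha^{-1}\big(\theta-\varepsilon f'(\bar u)\big)|\nabla\zeta|^2\Big]\ge\varepsilon\psi f(\bar u).
$$
This contradicts $\varepsilon>\varepsilon^*$. ∎

## 3. Radial estimates

Sections 3–5 concern (1.1). Put $\rho=\sqrt\alpha$, $y=\rho r$, and
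$$
\varphi_\alpha(y)=\varphi(y/\rho),\qquad\psi_\alpha(y)=\psi(y/\rho),\qquad\mu(y)=\exp\int_0^ys\varphi_\alpha(s)\,ds.
$$
On radial functions, $L$ becomes
$$
\mathcal L_\alpha g=g''+\Big(\frac1y+y\varphi_\alpha\Big)g'=\frac{(y\mu g')'}{y\mu}.
$$
We write $\mathcal L_\infty$ for this operator with $\varphi_\alpha$ replaced by $1$. We study the equation
$$
\mathcal L_\alpha g=\psi_\alpha+Vg'^2. \tag{3.1}
$$
In terms of $m=yg'$ it reads
$$
ym'=y^2(\psi_\alpha-\varphi_\alpha m)+Vm^2. \tag{3.2}
$$

**Lemma 2.** *Given $\Theta,N\ge2$, there are $Y,C$ such that the following holds for large $\alpha$. Let $Y\le y_0\le\rho/2$ and $y_0<y_1\le\rho$. Let $g$ solve (3.1) on $[y_0,y_1]$, where $V$ is continuous, $0\le V\le\Theta$, and $0\le y_0g'(y_0)\le N$. Then on this interval $g'\ge0$, $yg'\le C$ for $y\le\rho/2$, and*
$$
\Big|g(y)-g(y_0)-\log\frac y{y_0}-\kappa(y/\rho)\Big|\le C\Big(y_0^{-2}+\frac{y_0}\rho+\omega(\alpha)\Big). \tag{3.3}
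$$
*If $V$ is constant, the solution with such initial data exists on all of $[y_0,\rho]$.*

Taking $\varphi=\psi=1$ and letting $\alpha\to\infty$ gives the same statement for $\mathcal L_\infty g=1+Vg'^2$ on $[y_0,\infty)$, with $\kappa=0$ and error $Cy_0^{-2}$.

*Proof.* Since $(\mu m)'\ge0$, we have $m\ge0$. For the rest of the proof, regard $m$ as a function of $r\le y_1/\rho$. With $h=\psi/\varphi$,
$$
r\,m_r=\alpha r^2\varphi\,(h-m)+Vm^2. \tag{3.4}
$$
Note that $1\le M\le1/\varphi$. Put $r_0=y_0/\rho$, and choose $r_1\in[1/2,1)$ with
$$
\alpha^{-1}\varphi(r_1)^{-3}+\int_{r_1}^1M\le2\omega.
$$

*The interval $[r_0,r_1]$.* For large $Y$ and $\alpha$, on this interval
$$
\alpha r^2\varphi^2\ge\min\{Y^2\varphi(1/2)^2,\ 1/(8\omega)\}>2\Theta N.
$$
At a point where $m=NM$ we have $h\le m/2$, and so
$$
rm_r\le m\Big(-\tfrac12\alpha r^2\varphi+\Theta N/\varphi\Big)<0.
$$
Since $M$ is continuous and nondecreasing, $m\le NM\le N/\varphi$ on $[r_0,r_1]$. In particular $m\le C$ for $r\le1/2$.

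Rewrite (3.4) as
$$
\frac{m-h}r=-\frac{m_r}{\alpha r^2\varphi}+\frac{Vm^2}{\alpha r^3\varphi}.
$$
Integrate, treating the first term by parts and using $|(r^{-2}\varphi^{-1})_r|\le Cr^{-3}\varphi^{-2}$. For $r\le r_1$ this gives
$$
\Big|\int_{r_0}^r(m-h)\frac{ds}s\Big|\le C\sup_{[r_0,r_1]}\frac1{\alpha s^2\varphi^2}+C\int_{r_0}^{r_1}\frac{ds}{\alpha s^3\varphi^3}\le C(y_0^{-2}+\omega).
$$
The last inequality follows by splitting at $s=1/2$.

*The interval $[r_1,1]$.* Put $\Gamma(r)=\int_{r_1}^rm\,ds/s\ge0$ and $\tilde m=me^{-\Theta\Gamma}$. By (3.4),
$$
r\tilde m_r\le\alpha r^2\varphi\,(M-\tilde m).
$$
The same barrier argument gives $\tilde m\le NM$. Hence
$$
1-e^{-\Theta\Gamma(r)}=\Theta\int_{r_1}^r\tilde m\,\frac{ds}s\le4\Theta N\omega,
$$
so $\Gamma\le C\omega$ for large $\alpha$. Also $\int_{r_1}^1h\,ds/s\le4\omega$.

Now (3.3) follows, because
$$
g(y)-g(y_0)=\int_{r_0}^rm\,\frac{ds}s,\qquad\int_{r_0}^rh\,\frac{ds}s=\log\frac r{r_0}+\kappa(r)-\kappa(r_0),\qquad|\kappa(r_0)|\le Cr_0.
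$$
If $V=0$, equation (3.1) is linear. If $V$ is a positive constant, $e^{-Vg}$ solves a linear equation, and (3.3) prevents it from vanishing. This proves the last assertion. ∎

**Lemma 3.** *Fix $0\le\theta<2$. For large $\alpha$, the solution of*
$$
\mathcal L_\alpha p_\theta=\psi_\alpha+\theta p_\theta'^2,\qquad p_\theta(0)=p_\theta'(0)=0,
$$
*exists on $[0,\rho]$, and $p_\theta(y)=\log(1+y)+O(1)$ uniformly in $y$ and $\alpha$.*

*Proof.* As $\alpha\to\infty$, we have $p_0'\to(1-e^{-y^2/2})/y$ locally uniformly.

For $\theta>0$, we have $p_\theta=-\theta^{-1}\log z$, where $\mathcal L_\alpha z+\theta\psi_\alpha z=0$, $z(0)=1$ and $z'(0)=0$. As $\alpha\to\infty$, $z$ converges in $C^1_{\rm loc}$ to the corresponding solution of $\mathcal L_\infty z+\theta z=0$. This is the Kummer function
$$
z_\infty(y)={}_1F_1\big(\tfrac\theta2;1;-\tfrac{y^2}2\big)=c_\theta\int_0^1e^{-ty^2/2}\,t^{\theta/2-1}(1-t)^{-\theta/2}\,dt>0.
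$$
By Watson's lemma, $-yz_\infty'/z_\infty\to\theta$ as $y\to\infty$.

In both cases, fix $y_0$ large. For large $\alpha$, the function $p_\theta$ is uniformly bounded on $[0,y_0]$, and $0\le y_0p_\theta'(y_0)\le2$. Apply Lemma 2. ∎

## 4. Proof of Theorem A

For any function $v\ge0$ and any $\varepsilon>0$, the function $g=G(v)/\varepsilon$ satisfies
$$
\mathcal L_\alpha g=\frac{-\mathcal L_\alpha v}{\varepsilon f(v)}+\varepsilon f'(v)\,g'^2,\qquad\varepsilon f'(v)=\frac{Q(v)}g. \tag{4.0}
$$
In Sections 4 and 5, set
$$
v(y)=u^*(y/\rho),\qquad g_\alpha=G(v)/\varepsilon^*,\qquad V=\varepsilon^*f'(v).
$$
Then $g_\alpha$ solves (3.1), $g_\alpha(\rho)=K/\varepsilon^*$, and $V$ is continuous and nonincreasing. Semistability says that
$$
\int_0^\rho\psi_\alpha V\eta^2\,y\mu\,dy\le\int_0^\rho\eta'^2\,y\mu\,dy \tag{4.1}
$$
for every Lipschitz $\eta$ with $\eta(\rho)=0$.

**Lemma 4.** *For each fixed $R>0$ and large $\alpha$,*
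$$
\int_0^RyV\,dy\le C_R,\qquad0\le g_\alpha'(y)\le C_R\,y\ \text{ on }[0,R],\qquad f(v(0))\le C_Rf(v(R)).
$$

For small $R$, the first and third bounds appear in [CMTY, §3].

*Proof.* Let $z$ solve $\mathcal L_\alpha z+\psi_\alpha Vz=0$ with $z(0)=1$ and $z'(0)=0$. We claim that $z>0$ on $[0,\rho)$. Otherwise, extend $z$ by zero beyond its first zero. The resulting function gives equality in (4.1), so it solves the linear equation on the whole disk. This is impossible, since it vanishes on an annulus.

The function $j=-yz'/z$ satisfies
$$
yj'=y^2(\psi_\alpha V-\varphi_\alpha j)+j^2,\qquad\text{that is,}\qquad(\mu j)'=\mu y\psi_\alpha V+\frac{(\mu j)^2}{\mu y}.
$$
Thus $j\ge0$. On $[0,2R]$ we have $1\le\mu\le e^{2R^2}$. Where $j>0$, integrating $-(1/(\mu j))'\ge e^{-2R^2}/y$ up to $2R$ gives
$$
j(y)\le\mu(y)j(y)\le\frac{e^{2R^2}}{\log(2R/y)}\qquad(0<y\le R). \tag{4.2}
$$
Since $\psi_\alpha\ge1/2$ on $[0,R]$, we get $\int_0^RyV\,dy\le2\mu(R)j(R)\le C_R$.

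Let $m=yg_\alpha'\ge0$. Because $V$ is nonincreasing, the upper right Dini derivative satisfies $D^+(Vm)\le Vm'$. By (3.2),
$$
D^+(Vm-j)\le\Big(-y\varphi_\alpha+\frac{Vm+j}y\Big)(Vm-j).
$$
The coefficient is continuous on $[0,R]$, and $Vm-j$ vanishes at $0$. Hence $Vm\le j$. Now (3.2) and (4.2) give
$$
\Big(\frac my\Big)'\le1+\frac{(j-1)_+}y\cdot\frac my\le1+C_R\frac my.
$$
By Gronwall's inequality, $m\le C_Ry^2$. Finally,
$$
\log\frac{f(v(0))}{f(v(R))}=\int_0^RVg_\alpha'\,dy\le C_R\int_0^RyV\,dy\le C_R.\qquad∎
$$

*Proof of Theorem A.* Let $\theta=2-\delta$. The functions in Lemma 1 are
$$
\tau=p_0(\rho)-p_0,\qquad Z=\exp\big(\theta(p_\theta(\rho)-p_\theta)\big).
$$
Lemmas 1(i) and 3 give $\varepsilon^*(\log\rho-C)\le K$. So $\varepsilon^*\le C/\log\alpha$, and $\theta/\varepsilon^*\ge s_-$ for large $\alpha$. Lemmas 1(ii) and 3 then give
$$
\varepsilon^*(\log\rho+C_\delta)\ge K-H(s_-).
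$$
This proves the right inequality in (1.3), and shows that $\varepsilon^*\log\rho\to K$.

For $\eta=e^{-y^2/2}$ we have
$$
\int_0^\infty\eta'^2\,ye^{y^2/2}dy=2\int_0^\infty\eta^2\,ye^{y^2/2}dy.
$$
Cut off $\eta$ so that it is supported in some $[0,R]$, with $R=R(\delta)$, and the quotient of these integrals is below $2+\delta/2$. By (4.1) and the monotonicity of $V$, for large $\alpha$,
$$
V(y)\le2+\delta\qquad(y\ge R). \tag{4.3}
$$
Thus $f'(v(R))\le(2+\delta)/\varepsilon^*<s_+$, and so $v(R)<A(s_+)$. Lemma 1(i) at $y=R$ gives
$$
\varepsilon^*(\log\rho-C_\delta)\le F(v(R))\le K-H(s_+).
$$
This proves the left inequality in (1.3). Lemma 4 gives $f(u^*(0))\le C_\delta f(A(s_+))$.

Finally, suppose that $\varepsilon^*f'(u^*(0))<\theta'<\theta$ for some $\theta'$. For small $t>0$, the function $\bar u=u^*+tZ$ satisfies $\varepsilon^*f(\bar u)\le\varepsilon^*f(u^*)+\theta'tZ$. Since $Z\ge1$,
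$$
-L\bar u\ge\psi\big[\varepsilon^*f(\bar u)+(\theta-\theta')t\big].
$$
So $\bar u$ is a supersolution for some $\varepsilon>\varepsilon^*$, which is impossible. Hence $f'(u^*(0))\ge\theta/\varepsilon^*\ge s_-$. ∎

## 5. Proof of Theorem B

Put
$$
e_\alpha=K/\varepsilon^*-\log\rho-\kappa(1).
$$
Then (1.6) says that $e_\alpha\to\gamma_q$. Since $Q$ is bounded, Theorem A shows that $e_\alpha$ is bounded.

### Step 1. A relaxed minimization problem

If $\mathcal L_\infty g\ge1$ and $g'(0)=0$, then $yg'\ge1-e^{-y^2/2}$. Hence
$$
g(y)-\log y-\int_y^\infty e^{-s^2/2}\,\frac{ds}s
$$
is nondecreasing. So $\gamma(g)\in(-\infty,\infty]$ exists, and
$$
g(y)\le\log y+\gamma(g)+y^{-2}\qquad(y\ge1). \tag{5.1}
$$

Let $\mathcal S$ be the set of positive $g\in C^{1,1}_{\rm loc}[0,\infty)$ such that $g'(0)=0$, $\sup yg'<\infty$, $\gamma(g)<\infty$, and
$$
\mathcal L_\infty g\ge1+qg'^2/g\quad\text{almost everywhere.}
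$$
Put $\underline\gamma=\inf_{\mathcal S}\gamma$. By (5.1), $\underline\gamma\ge-1$. Step 3 will show that $\mathcal S$ is nonempty.

Every solution of (1.5) with $\gamma(g)<\infty$ belongs to $\mathcal S$. Indeed, $g(2y)-g(y)\to\log2$, so $yg'\le2$ at arbitrarily large points. Lemma 2 then bounds $yg'$.

### Step 2. The extremal solution away from the origin

The function $g_\alpha-p_0$ is nondecreasing, because $\mathcal L_\alpha(g_\alpha-p_0)\ge0$. It is positive at $0$ and equals $e_\alpha+O(1)$ at $\rho$. Therefore
$$
g_\alpha(y)=\log(1+y)+O(1)\quad\text{on }[0,\rho]. \tag{5.2}
$$
By the mean value theorem, each interval $[Y,2Y]\subset[1,\rho]$ contains a point where $yg_\alpha'\le N$, with $N$ independent of $Y$ and $\alpha$. By (4.3) and Lemma 2, it follows that $yg_\alpha'\le C$ on $[Y',\rho/2]$ for some fixed $Y'$.

Apply Lemma 2 again with this bound. For all sufficiently large $y_0\le\rho/2$ and all $y\in[y_0,\rho]$,
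$$
g_\alpha(y)-\log y-\kappa(y/\rho)=g_\alpha(y_0)-\log y_0+O(E), \tag{5.3}
$$
where
$$
E=y_0^{-2}+y_0\rho^{-1}\log y_0+\omega(\alpha).
$$
Taking $y=\rho$ gives
$$
e_\alpha=g_\alpha(y_0)-\log y_0+O(E). \tag{5.4}
$$

In the next two steps we use either of two choices of parameters.

* **(I)** $t\in(0,1]$ and a large $y_0$ are fixed, and then $\alpha$ is taken large.
* **(II)** $Q\equiv q$, $t=0$ and $y_0=\alpha^{1/6}$.

The constants in $O(E)$ will not depend on $t$, $y_0$ or $\alpha$. Put
$$
k=\min\{\varphi_\alpha(y_0),\psi_\alpha(y_0)\}=1-O(y_0/\rho),
$$
so that $k\le\varphi_\alpha,\psi_\alpha\le1$ on $[0,y_0]$.

### Step 3. Lower bound for $e_\alpha$

On $[0,y_0]$ we have
$$
V=\frac{Q(v)}{g_\alpha}\ge\frac q{g_\alpha+t}.
$$
This is trivial in case (II). In case (I), $g_\alpha$ is bounded on $[0,y_0]$ by (5.2). So $G(v)=\varepsilon^*g_\alpha\to0$ and $Q(v)\to q$ uniformly there, which gives the inequality.

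Put $\hat g=(g_\alpha+t)/k$ on $[0,y_0]$. Since $\hat g'\ge0$,
$$
\mathcal L_\infty\hat g\ge\mathcal L_\alpha\hat g=k^{-1}(\psi_\alpha+Vg_\alpha'^2)\ge1+q\hat g'^2/\hat g.
$$
Extend $\hat g$ to $[0,\infty)$ as a $C^1$ function by solving $\mathcal L_\infty\hat g=1+\hat g'^2$ for $y\ge y_0$. Lemma 2 applies to this extension. For large $y_0$, (5.2) gives $\hat g\ge\hat g(y_0)\ge q$ on $[y_0,\infty)$. Hence $\hat g\in\mathcal S$. By Lemma 2, (5.2) and (5.4),
$$
\underline\gamma\le\gamma(\hat g)=\hat g(y_0)-\log y_0+O(y_0^{-2})=e_\alpha+t+O(E). \tag{5.5}
$$

### Step 4. Upper bound for $e_\alpha$

Fix $g\in\mathcal S$. Constants in this step may depend on $g$. On $[0,y_0]$ put $\check g(y)=k^{-1}g(\sqrt k\,y)$. Then
$$
\mathcal L_\alpha\check g\ge\check g''+\Big(\frac1y+ky\Big)\check g'=(\mathcal L_\infty g)(\sqrt k\,y)\ge\psi_\alpha+q\,\frac{\check g'^2}{\check g}.
$$
Extend $\check g$ to $[0,\rho]$ as a $C^1$ function by solving $\mathcal L_\alpha\check g=\psi_\alpha+\check g'^2$ for $y\ge y_0$. By Lemma 2 and (5.1), $\check g$ is nondecreasing, $\check g(\rho)\to\infty$, and
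$$
\check g(\rho)\le\log\rho+\kappa(1)+\gamma(g)+O(E).
$$

Define
$$
\varepsilon=\frac K{\check g(\rho)+t},\qquad\bar v=G^{-1}\big(\varepsilon(\check g+t)\big)\ge0.
$$
Then $\varepsilon f'(\bar v)=Q(\bar v)/(\check g+t)$. On $[0,y_0]$ this is at most $q/\check g$. That is trivial in case (II), and in case (I) it follows because $\check g$ is bounded and $Q(\bar v)\to q$ uniformly there. On $[y_0,\rho]$ it is at most $1$, once $y_0$ is so large that $\check g(y_0)\ge\sup Q$.

By (4.0), $\bar v$ is a supersolution. Hence $\varepsilon\le\varepsilon^*$, and
$$
e_\alpha\le\gamma(g)+t+O(E). \tag{5.6}
$$
Use case (I) in (5.5) and (5.6). Let $\alpha\to\infty$, then $y_0\to\infty$ and $t\to0$, and finally take the infimum over $g$. We obtain
$$
e_\alpha\to\underline\gamma. \tag{5.7}
$$

### Step 5. At most one solution of (1.5) has $\gamma=\underline\gamma$

Suppose that $h_1\ne h_2$ are two such solutions, and let $g=(h_1+h_2)/2$. A direct calculation gives
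$$
\mathcal L_\infty g-1-q\frac{g'^2}g=\frac{q\,h_1h_2}{2(h_1+h_2)}\Big(\frac{h_1'}{h_1}-\frac{h_2'}{h_2}\Big)^2\ge0.
$$
If the right side vanished on a half-line, then $h_1/h_2$ would be constant there. The constant would be $1$, since $h_i\sim\log y$, and ODE uniqueness would give $h_1\equiv h_2$. So the right side is strictly positive on some interval $[y_1,y_2]$, with $y_1$ as large as we wish.

Choose a smooth $\chi$ with $\chi=0$ on $[0,y_1]$ and $\chi=1+1/y$ on $[y_2,\infty)$. Consider $g-t\chi$ for small $t>0$.

On $[y_2,\infty)$, replacing $g$ by $g-t\chi$ increases $\mathcal L_\infty g$ by $t(y^{-1}-y^{-3})$. Since $yg'$ is bounded and $g\to\infty$, it changes $qg'^2/g$ by at most $Cty^{-2}$, with $C$ independent of $y_1,y_2$. So the differential inequality persists there if $y_1$ is large. On $[y_1,y_2]$ it persists for small $t$, by strictness.

Thus $g-t\chi\in\mathcal S$ and $\gamma(g-t\chi)=\underline\gamma-t$, a contradiction.

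### Step 6. Convergence

On $[0,1]$, for large $\alpha$, we have $V\ge q/(2g_\alpha)$. Lemma 4 gives $g_\alpha\le g_\alpha(0)+Cy^2$ there, and hence
$$
\int_0^1\frac{y\,dy}{g_\alpha(0)+Cy^2}\le\frac2q\int_0^1yV\,dy\le C.
$$
Therefore $g_\alpha(0)\ge c>0$.

By (5.2), Lemma 4 and (3.1), the family $g_\alpha$ is now bounded in $C^2[0,R]$ for each $R$. Every sequence $\alpha\to\infty$ thus has a subsequence along which $g_\alpha$ converges in $C^1_{\rm loc}$ to a solution $g$ of (1.5). By (5.4) and (5.7),
$$
g(y_0)-\log y_0=\underline\gamma+O(y_0^{-2})
$$
for all large $y_0$. So $\gamma(g)=\underline\gamma$.

By Steps 1 and 5, $g$ is the unique minimizer $g_q$, and $\gamma_q=\underline\gamma$. This proves (1.6), and shows that the whole family $g_\alpha$ converges to $g_q$ locally uniformly.

For fixed $y_0$, the expression in (1.7) therefore tends to $0$ uniformly on $y\le y_0$. On $y\ge y_0$ it is $O(y_0^{-2})+o(1)$, by (5.3), (5.4) and the last display. Letting $y_0\to\infty$ proves (1.7).

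Finally, if $Q\equiv q$, use case (II) in (5.5), and in (5.6) with $g=g_q$. This gives
$$
|e_\alpha-\gamma_q|\le C\big(\alpha^{-1/3}\log\alpha+\omega(\alpha)\big).\qquad∎
$$

## 6. Proof of Theorem C

We may assume that $b$ has compact support. Put $w(s)=(1+s)^{d-1}e^{\Lambda s}$. Then $\|e^{sJ}\|\le Cw(s)$ for $s\ge0$, and $w(t_\alpha)\asymp\sqrt\alpha$. By the real Jordan form, there is a vector $\mathbf e$ with
$$
c_0w(s)\le|e^{sJ}\mathbf e|\le C_0w(s)\quad(s\ge0),\qquad\int_0^1|e^{sJ}\mathbf e|^2ds=1.
$$
For a path $D$ on $[0,t]$, write $\|D\|_w=\sup_{s\le t}|D_s|/w(s)$.

Call a continuous path $X:[0,t]\to\mathbb R^n$ *quiet* if $t\le4t_\alpha$ and
$$
\Big|X_{s'}-X_s-\int_s^{s'}b(X_\nu)\,d\nu\Big|\le\alpha^{-1/4}\qquad(0\le s\le s'\le t).
$$
Restrictions of quiet paths to subintervals are quiet.

**Lemma 5.** *There are $r,s_0,C_1>0$, with $\overline B_r\subset\Omega$, such that the following holds for large $\alpha$.*

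(a) *A quiet path $X:[0,t]\to\overline\Omega$ lies in $B_r$ for $s_0\le s\le t-s_0$, and*
$$
\Big|\int_0^t\psi(X_s)\,ds-t\Big|\le C_1.
$$

(b) *Let $X,\tilde X:[0,t]\to\overline B_r$ be quiet, and let $D=X-\tilde X$. Define*
$$
D^0_s=D_s-\int_0^se^{(s-\nu)J}\big[b(X_\nu)-b(\tilde X_\nu)-JD_\nu\big]\,d\nu.
$$
*Then $\|D-D^0\|_w\le\dfrac{c_0}{2C_0}\|D^0\|_w$.*

Here $D^0$ is the solution of the linear equation with drift $J$ that has the same initial value and forcing as $D$.

*Proof.* We first show that, for small $r$, every quiet path in $\overline B_r$ satisfies
$$
|X_s|\le C\varpi(s),\qquad\varpi(s):=re^{-c\min(s,t-s)}+\alpha^{-1/4}, \tag{6.1}
$$
with $c,C$ independent of $r$.

Let $Y_s=X_0+\int_0^sb(X_\nu)\,d\nu$. Then $|X-Y|\le\alpha^{-1/4}$ and $|\dot Y-JY|\le Cr|Y|+C\alpha^{-1/4}$. Apply variation of constants, forward from $0$ on the stable subspace of $J$ and backward from $t$ on the unstable subspace. With $c$ depending only on $J$,
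$$
|Y_s|\le C\varpi(s)+Cr\int_0^te^{-2c|s-\nu|}|Y_\nu|\,d\nu.
$$
Since $\varpi(\nu)\le e^{c|s-\nu|}\varpi(s)$, we get $\sup|Y|/\varpi\le C+Cr\sup|Y|/\varpi$. This proves (6.1) for small $r$.

(b) By (6.1), the bracket in the definition of $D^0$ has norm at most $C\varpi(\nu)|D_\nu|$. For $\nu\le s\le t$,
$$
\frac{w(s-\nu)w(\nu)}{w(s)}\le\big(1+\min(\nu,t-\nu)\big)^{d-1}.
$$
Integrating gives
$$
\|D-D^0\|_w\le C\big(r+\alpha^{-1/4}t_\alpha^d\big)\|D\|_w.
$$
Fix $r$ small enough. Since $\|D\|_w\le\|D^0\|_w+\|D-D^0\|_w$, part (b) follows for large $\alpha$.

(a) Suppose that no $s_0$ works. Then there are $\alpha_i\to\infty$ and quiet paths in $\overline\Omega$ with $|X|\ge r$ at a time at distance at least $i$ from both endpoints. Shift these times to $0$. Each path is within $\alpha_i^{-1/4}$ of a uniformly Lipschitz path. A subsequence therefore converges locally uniformly to a solution $x:\mathbb R\to\overline\Omega$ of $\dot x=b(x)$ with $|x(0)|\ge r$. This contradicts the hypothesis.

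Applying (6.1) on $[s_0,t-s_0]$, when this interval is nonempty, gives $\int_0^t|X_s|\,ds\le C$. The last claim follows from $|\psi(x)-1|\le C|x|$. ∎

Now let $W$ be a standard Brownian motion, $\sigma=\sqrt{2/\alpha}$, and
$$
X_s=x+\int_0^sb(X_\nu)\,d\nu+\sigma W_s.
$$
This diffusion has generator $L$. Let $T$ be its exit time from $\Omega$, and put $I=\int_0^T\psi(X_s)\,ds$. Then $\tau(x)=\mathbb E_xI$.

**Lemma 6.** *With $\theta=\Lambda/8$, for large $\alpha$,*
$$
\sup_{x\in\Omega}\mathbb E_xe^{\theta I}\le Ce^{\theta t_\alpha},\qquad\inf_{|x|\le\alpha^{-1/2}}\tau(x)\ge t_\alpha-C.
$$

*Proof.* Let $\mathcal G$ be the event that $\sigma|W_s|\le\frac12\alpha^{-1/4}$ for all $s\le4t_\alpha$. On $\mathcal G$, the path $X$ is quiet on $[0,4t_\alpha]$. Moreover $\mathbb P(\mathcal G^c)\le Ce^{-c\sqrt\alpha/t_\alpha}$, which decays faster than any power of $\alpha$.

*Staying near the origin.* We claim that, for all $x$ and $1\le t\le4t_\alpha$,
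$$
\mathbb P_x\big(X|_{[0,t]}\text{ is quiet and lies in }\overline B_r\big)\le\frac{C\sqrt\alpha}{w(t)}. \tag{6.2}
$$
Let $\ell(s)=\int_0^{\min(s,1)}e^{\nu J}\mathbf e\,d\nu$ and $\xi=\int_0^1\dot\ell\cdot dW$. Then $\xi$ is a standard normal variable, independent of $W^\perp=W-\xi\ell$.

Fix $W^\perp$, and suppose that two values $\xi,\tilde\xi$ both produce paths in the event in (6.2). For their difference $D$,
$$
D^0_s=\sigma(\xi-\tilde\xi)\min(s,1)\,e^{sJ}\mathbf e.
$$
Lemma 5(b) gives
$$
2r\ge|D_t|\ge\tfrac12c_0\,\sigma|\xi-\tilde\xi|\,w(t).
$$
So the admissible values of $\xi$ lie in an interval of length $C\sqrt\alpha/w(t)$. This proves (6.2).

*The exponential moment.* Put $\Pi(s)=\sup_x\mathbb P_x(I>s)$, and let $t_\alpha\le s\le3t_\alpha$. On $\mathcal G\cap\{I>s\}$, Lemma 5(a) shows that $T>s-C_1$, and that $X$ lies in $B_r$ during $[s_0,s-C_1-s_0]$. The Markov property at time $s_0$ and (6.2) give
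$$
\Pi(s)\le\frac{C\sqrt\alpha}{w(s)}+\mathbb P(\mathcal G^c)\le Ce^{-\Lambda(s-t_\alpha)}.
$$
In particular $\Pi(3t_\alpha)\le e^{-3\Lambda t_\alpha/2}$ for large $\alpha$.

The strong Markov property, at the first time when $\int_0^{t\wedge T}\psi(X_\nu)\,d\nu$ exceeds $s$, gives $\Pi(s+s')\le\Pi(s)\Pi(s')$. For $s\ge3t_\alpha$ we have $\lfloor s/(3t_\alpha)\rfloor\ge s/(6t_\alpha)$, so $\Pi(s)\le e^{-\Lambda s/4}$. Thus
$$
\Pi(s)\le Ce^{-\Lambda(s-t_\alpha)/4}\qquad\text{for all }s\ge t_\alpha.
$$
Integrating this tail bound proves the first assertion.

*The lower bound.* Let $|x|\le\alpha^{-1/2}$, and let $T_r$ be the exit time from $B_r$. Put $\Xi=1+\sup_{s\ge0}e^{-\Lambda s/2}|W_s|$, which has finite mean.

On $\mathcal G\cap\{T_r\le t_\alpha\}$, apply Lemma 5(b) on $[0,T_r]$ with $\tilde X\equiv0$. Here
$$
D^0_s=e^{sJ}x+\sigma W_s+\sigma\int_0^sJe^{(s-\nu)J}W_\nu\,d\nu.
$$
Since $w(s-\nu)\le e^{-\Lambda\nu}w(s)$, we have $\|D^0\|_w\le C\alpha^{-1/2}\Xi$. Consequently
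$$
r=|X_{T_r}|\le C\alpha^{-1/2}\,\Xi\,w(T_r)\le C\,\Xi\,e^{-\Lambda(t_\alpha-T_r)}.
$$
Hence, on all of $\mathcal G$,
$$
I\ge\min(T_r,t_\alpha)-C_1\ge t_\alpha-C-\Lambda^{-1}\log\Xi.
$$
Take expectations, using $I\ge0$ and $t_\alpha\mathbb P(\mathcal G^c)\to0$. ∎

*Proof of Theorem C.* The bounded function $Z(x)=\mathbb E_xe^{\theta I}$ satisfies
$$
Z(x)=1+\theta\,\mathbb E_x\int_0^T(\psi Z)(X_s)\,ds,
$$
by the Markov property. By elliptic regularity it is a classical solution of $-LZ=\theta\psi Z$ with $Z=1$ on $\partial\Omega$. Lemmas 1 and 6 give
$$
\varepsilon^*(t_\alpha-C)\le K,\qquad\varepsilon^*(t_\alpha+C)\ge K-H(\theta/\varepsilon^*).
$$
These prove the right inequality in (1.9), and show that $\varepsilon^*t_\alpha\to K$.

For the left inequality, take $\varepsilon^*/2<\varepsilon<\varepsilon'<\varepsilon^*$ and put $z=u_{\varepsilon'}-u_\varepsilon$. Minimality and the strong maximum principle give $z>0$ in $\Omega$. Convexity gives $-Lz\ge\varepsilon\psi f'(u_\varepsilon)z$.

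Let $\chi\in C_c^\infty(\Omega)$. Multiply by $\chi^2/z$, integrate by parts, and complete the square in $\chi\nabla z/z$ (compare the Hardy inequality argument in [CG]). This gives
$$
\int\varepsilon\psi f'(u_\varepsilon)\chi^2\le\frac1\alpha\int\Big|\nabla\chi-\frac\alpha2\chi b\Big|^2.
$$
Choose $\chi(x)=\chi_0(\sqrt\alpha\,x)$, where $\chi_0\ne0$ is fixed and supported in the unit ball. Since $|b(x)|\le C|x|$, the right side is at most $C\int\chi^2$.

So there is a point $x$ with $|x|\le\alpha^{-1/2}$ and $f'(u_\varepsilon(x))<C\log\alpha$. At this point, Lemmas 1(i) and 6 give
$$
\varepsilon(t_\alpha-C)\le F(u_\varepsilon(x))\le K-H(C\log\alpha).
$$
Letting $\varepsilon\uparrow\varepsilon^*$ completes the proof of (1.9). If $Q$ is bounded, then $H(s)=O(1/s)$, and the last formula of the theorem follows. ∎
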